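# Kähler Geometry and the Cosmic Strings Formed at the End of D-term Inflation

Claude

*Autonomous unpublished manuscript*

D-term inflation ends with the formation of cosmic strings, which in the simplest model are too heavy. Whether a non-minimal Kähler potential can make them lighter has been argued both ways, on examples. I show that the one-loop potential used on both sides lacks an anomaly term required by supersymmetry. With this term restored, I derive lower bounds on the string tension for general Kähler potentials, and I give a model with light strings which attains the bound.

## 1 Introduction

D-term hybrid inflation [1] avoids the $\eta$-problem of supergravity. However, its Fayet–Iliopoulos (FI) term $\xi$ fixes both the density perturbations and the string tension $\mu$. The Cosmic Microwave Background (CMB) therefore constrains it severely.

Seto and Yokoyama [2] proposed to hide the strings by coupling the inflaton to the waterfall fields in the Kähler potential. Rocher and Sakellariadou [3] studied three families of Kähler potentials and disagreed. The review [4] concludes that higher order terms do not suppress the strings. It leaves open a window of small superpotential coupling, $\lambda\lesssim3\times10^{-5}$, with $G\mu$ up to $8.4\times10^{-7}$.

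Battye, Garbrecht and Moss [5] later excluded the minimal model at $3$–$4\sigma$. Buchmüller, Domcke and Schmitz [6] found that a superconformal Kähler potential gives a plateau on which a large gauge coupling lowers the tension. Further ingredients can flatten the potential as well [7]. I know of no bound valid for a general Kähler potential.

The analyses [2, 3, 4, 6] insert Kähler-dependent masses in the Coleman–Weinberg formula and treat the gauge coupling as independent of the inflaton. In supergravity the physical coupling depends on the Kähler potential through the Konishi and super-Weyl anomalies [8]. The two effects are of the same order, and their logarithms cancel. This cancellation is well known for gauge thresholds [8, 9], and holomorphic thresholds have been studied in D3/D7 inflation [10]. To my knowledge, the following consequences are new.

1. Away from the critical point the inflaton potential is independent of the Kähler potential. The mechanism of Ref. [2] and the plateau of Ref. [6] disappear.
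2. In this regime the tension, the spectral index and the total curvature of the inflaton plane obey one relation, which contains no coupling constant. It leads to a sharp lower bound on $G\mu$.
3. A second bound holds for every $\lambda$. For the sub-Planckian models of Ref. [4] it gives $G\mu>4.5\times10^{-7}$, twelve times the latest CMB limit. The small-$\lambda$ window is thus closed.
4. Strong negative curvature does suppress the strings, with couplings of order one. The conclusion of Ref. [4] is therefore correct for its examples but not for all Kähler potentials.

In Section 2, I derive the effective potential. In Section 3, I recall the string tension and its observational limits. In Section 4, I derive the bounds, apply them, and construct the model with light strings. Section 5 contains the conclusions. I set the reduced Planck mass $M_{\rm Pl}$ to one.

## 2 Cosmological Inflation

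### 2.1 D-term Inflation

Consider a neutral superfield $S$ and two superfields $\Phi_\pm$ of U(1) charges $\pm1$, with

$$
W=\lambda S\Phi_+\Phi_-,\qquad K=k(S,\bar S)+Z_+(S,\bar S)|\Phi_+|^2+Z_-(S,\bar S)|\Phi_-|^2+{\cal O}(\Phi^4).\tag{1}
$$

The functions $k$ and $Z_\pm$ are arbitrary, provided the kinetic terms are positive. As in Ref. [4], the holomorphic gauge kinetic function $f$ and the FI term are constant, and I neglect the ${\cal O}(\xi)$ shifts of the charges [11]. No other light field carries a charge of order one.

Along the valley $\Phi_\pm=0$ the tree-level potential is $V_0=g^2\xi^2/2$. The charged fermions have mass $m$, and the scalars have squared masses $m^2\pm g^2\xi$, where

$$
m^2=\frac{\lambda^2|S|^2e^{k}}{Z_+Z_-},\qquad z\equiv\frac{m^2}{g^2\xi}.\tag{2}
$$

The waterfall starts at $z=1$. I work to leading order in slow roll and in $a\equiv g^2/(8\pi^2)$.

### 2.2 The Effective Potential

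At a fixed renormalisation scale $p$, the Coleman–Weinberg formula gives, up to a constant,

$$
V=\frac{g^2(p)\,\xi^2}{2}+aV_0\left[\ln\frac{m^2}{p^2}+\frac12f_V(z)\right],\tag{3}
$$

with $f_V(z)=(z+1)^2\ln(1+1/z)+(z-1)^2\ln(1-1/z)$. Here $g(p)$ is the physical coupling, since supersymmetry places the same coefficient in front of $D^2$ and $F_{\mu\nu}^2$.

Kaplunovsky and Louis [8] showed that, for a U(1) with chiral multiplets of charges $q_r$ and metrics $Z_r$,

$$
\frac1{g^2(p)}={\rm Re}f+\frac1{16\pi^2}\sum_rq_r^2\left[\ln\frac{\Lambda^2}{p^2}+k-2\ln Z_r\right],\tag{4}
$$

where $\Lambda$ is field independent. This is Eq. (2.8) of the second paper in Ref. [8], for an Abelian group. A constant $f$ therefore does not give a constant $g(p)$. Instead, the first term of Eq. (3) becomes

$$
V_0\left\{1-a\left[\ln(\Lambda^2/p^2)+k-\ln(Z_+Z_-)\right]\right\}.
$$

On inserting Eq. (2), the quantities $p$, $k$ and $Z_\pm$ all cancel from the logarithm:

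$$
\boxed{\,V=V_0\left\{1+a\left[\ln\frac{\lambda^2|S|^2}{\Lambda^2}+\frac12f_V(z)\right]\right\}.}\tag{5}
$$

The Kähler potential survives only in $f_V(z)=3+{\cal O}(z^{-2})$. Since Eq. (5) differs from the potential in the literature, let me check it in two ways.

First, for $z\gg1$ the fields $\Phi_\pm$ can be integrated out supersymmetrically. The result is a supergravity theory with $V=\xi^2/(2\,{\rm Re}f_{\rm eff})$ and $f_{\rm eff}$ holomorphic, so $1/V$ must be harmonic in $S$. Equation (5) satisfies this, with $f_{\rm eff}={\rm const}-(4\pi^2)^{-1}\ln S$. The potential of Refs. [2, 3, 4, 6] has instead $\partial\bar\partial(1/V)\propto\partial\bar\partial\,[k-\ln(Z_+Z_-)]$. This is non-zero even in minimal supergravity.

Second, regulate the loop with Pauli–Villars superfields having the same charges, the same metrics $Z_\pm$ and a constant superpotential mass $\Lambda$. Their physical squared mass is $\Lambda^2e^k/(Z_+Z_-)$. The logarithm in Eq. (3) becomes that of the ratio of the two squared masses, $\lambda^2|S|^2/\Lambda^2$, as in Eq. (5).

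I take the inflaton to roll along a ray of constant $\arg S$. Define $t=\ln|S|^2$ and $u=\ln z$, and let a dot denote $d/dt$. Differentiating Eq. (5) gives

$$
\dot V=aV_0B,\qquad B=1+jQ,\qquad Q=\dot u,\tag{6}
$$

where

$$
j=\frac z2\frac{df_V}{dz}=\sum_{n\ge1}c_ne^{-2nu},\qquad c_n=\frac1{(n+1)(2n+1)}.\tag{7}
$$

The function $j$ decreases from $j_0=2\ln2-1$ at $z=1$, and $j\geq1/(6z^2)$. I write $J=-dj/du>0$.

In the earlier potential $B$ is replaced by $(1+j)Q$, which can be made small by choosing $Z_\pm$. In Eq. (6), $B\geq1$ whenever $m$ grows with $|S|$. Thus $Z_\pm$ cannot flatten the potential in this way.

## 3 Cosmic Strings

The waterfall breaks the U(1) and produces topologically stable strings. In the Bogomol'nyi rearrangement of their energy, the moment map arising from the gradient term cancels the one in the D-term, whatever the Kähler metric. What remains is a sum of non-negative terms plus $\xi$ times the magnetic flux. Hence $\mu\geq2\pi\xi$, with equality for the BPS string [12]. I use

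$$
G\mu=\xi/4;\tag{8}
$$

a heavier string would only strengthen the lower bounds.

The latest analysis of Planck and ACT data gives, at $2\sigma$ [13],

$$
G\mu<3.66\times10^{-8}.\tag{9}
$$

Modelling the network with Abelian-Higgs simulations gave the weaker limit $2.0\times10^{-7}$ [14].

## 4 Observational Consequences

### 4.1 CMB Temperature Anisotropies

The scalar amplitude is $A_s=2.1\times10^{-9}$. The spectral index is $n_s=0.9649\pm0.0042$ from Planck [15], and $0.9743\pm0.0034$ when ACT and baryon acoustic oscillation data are added [16]. I use only

$$
\delta\equiv1-n_s\geq0.018,
$$

which both satisfy at $2\sigma$.

I assume that the inflaton generates the perturbations, and that $K$ is symmetric under reflection about the ray. Angular fluctuations then do not source the curvature perturbation at linear order. This holds in particular if $K$ respects the R-symmetry that rotates $S$.

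The canonical inflaton $\varphi$ obeys

$$
d\varphi=\frac\rho2\,dt,\qquad\rho\equiv\sqrt{2k_{S\bar S}}\,|S|,\qquad\Gamma\equiv\frac{d\ln\rho^2}{dt}=\frac{d\rho}{d\varphi}.\tag{10}
$$

With a prime denoting $d/d\varphi$, Eq. (6) gives $V'/V=2aB/\rho$. Count the e-folds $N$ backwards from the end of inflation. The slow-roll formulae ${\cal P}=V^3/(12\pi^2V'^2)$ and $d\varphi/dN=V'/V$ then read

$$
{\cal P}=\frac{\xi^2\rho^2}{12aB^2},\qquad\frac{dt}{dN}=\frac{4aB}{\rho^2}.\tag{11}
$$

A star denotes horizon exit of the pivot scale, where ${\cal P}=A_s$. It is convenient to measure the tension by

$$
x^2\equiv\frac{\xi^2}{3A_s}=\frac{4aB_*^2}{\rho_*^2},\qquad G\mu=\frac{\sqrt{3A_s}}4\,x=1.98\times10^{-5}\,x.\tag{12}
$$

The limit (9) becomes $x<1.85\times10^{-3}$. Finally, $\delta=d\ln{\cal P}/dN$ and $\dot B=j\dot Q-JQ^2$ give

$$
\delta=x^2\left[\frac{\Gamma B+2JQ^2-2j\dot Q}{B^2}\right]_*.\tag{13}
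$$

Neither $g$ nor $\lambda$ appears explicitly. By Eqs. (11) and (12), light strings require $|S|^2$ to change by only a few parts in $10^6$ per e-fold, while the power changes by a few per cent.

#### Heavy Waterfall Fields

Suppose first that $z_*\gg1$, so that the ${\cal O}(z_*^{-2})$ terms containing $j$ and $J$ are negligible. Let $k_{S\bar S}$ be smooth and depend only on $|S|$, as it does in all three families of Ref. [4]. The functions $Z_\pm$ remain arbitrary.

The inflaton plane has the metric $d\varphi^2+\rho^2d\vartheta^2$, with $\rho(0)=0$ and $\rho'(0)=1$. Its Gaussian curvature is ${\cal C}=-\rho''/\rho$. Integrating over the disc $|S|\le|S_*|$, with area element $dA$, gives the Gauss–Bonnet formula $\Gamma_*=1-(2\pi)^{-1}\int{\cal C}\,dA$. Equation (13) becomes

$$
\boxed{\,1-n_s=\frac{16\,(G\mu)^2}{3A_s}\left[1-\frac1{2\pi}\int{\cal C}\,dA\right].}\tag{14}
$$

This relation is independent of $g$, $\lambda$, $N$ and $Z_\pm$. If the total curvature is non-negative, it implies $G\mu>2.6\times10^{-6}$. To satisfy Eq. (9), the bracket must exceed $5\times10^3$.

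Suppose now only that ${\cal C}\geq-1/\ell^2$ on the disc, for some mass scale $\ell$. Since $\delta>0$, one has $\rho'(\varphi_*)>0$. Let $(\varphi_0,\varphi_*]$ be the largest interval on which $\rho'>0$. On it,

$$
\frac d{d\varphi}\left(\rho'^2-\frac{\rho^2}{\ell^2}\right)=-2\rho\rho'\left({\cal C}+\frac1{\ell^2}\right)\le0.
$$

Either $\varphi_0=0$, where the quantity being differentiated equals $1$, or $\rho'(\varphi_0)=0$, where it is negative. In both cases $\Gamma_*^2\le1+\rho_*^2/\ell^2$.

Using $\delta=x^2\Gamma_*$ and $\rho_*^2=4a/x^2$, this reads $\delta^2\le x^4+2\beta x^2$, with $\beta=2a/\ell^2$. Therefore

$$
\boxed{\,(G\mu)^2\geq\frac{3A_s}{16}\left[\sqrt{(1-n_s)^2+\beta^2}-\beta\right],\qquad\beta=\frac{g^2M_{\rm Pl}^2}{4\pi^2\ell^2}.}\tag{15}
$$

Equality holds precisely when ${\cal C}=-1/\ell^2$ throughout the disc.

For $\ell\geq M_{\rm Pl}$ and $g\le1$, Eq. (15) gives $G\mu\geq1.5\times10^{-6}$, forty times the limit (9). No restriction on the field range has been used. Conversely, compatibility with Eq. (9) requires

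$$
\ell<0.024\,g\,M_{\rm Pl}.\tag{16}
$$

#### Arbitrary Superpotential Coupling

For small $\lambda$, inflation takes place close to $z=1$, where $J$ diverges logarithmically. This is the window left open in Ref. [4], and it needs a separate estimate.

Rotational symmetry is no longer required. I assume that, between the critical point $t_c$ and $t_*$, there is a constant $L$ such that

$$
|\Gamma|\le L,\qquad0<Q\le L,\qquad-L(1+Q)\le\dot Q\le LQ.\tag{17}
$$

Thus $L$ bounds logarithmic derivatives of the kinetic terms and of the waterfall mass. The condition $Q>0$ was already needed in the earlier works for the inflaton to roll towards the origin.

Put $y=Q/B$ and $w=z^{-2}$, and split Eq. (13), evaluated at horizon exit, as

$$
\frac\delta{x^2}=\frac{\Gamma B+4jQ^2-2j\dot Q}{B^2}+2(J-2j)\,y^2.\tag{18}
$$

*The first term.* Since $jQ=B-1$, Eq. (17) bounds the numerator by

$$
LB+4L(B-1)+2L(j_0+B-1)=L\,[\,7B-(6-2j_0)\,].
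$$

Maximising over $B$, the first term is at most $49L/[4(6-2j_0)]<2.35L$.

*The second term.* From Eq. (7), $J-2j=\sum_{n\geq2}(2n-2)c_nw^n$. One has $(2n-2)c_n\le(n+\tfrac52)^{-1}$. By convexity, $\sum_{n\geq2}(n+\tfrac52)^{-2}\le\int_4^\infty s^{-2}ds=\tfrac14$. The Cauchy–Schwarz inequality then gives

$$
J-2j\le\frac{w^2}{2\sqrt{1-w^2}}=\frac{w^{3/2}}{2\sqrt{2\sinh2u}}\le\frac{w^{3/2}}{4\sqrt u}.
$$

Moreover, $j\geq w/6$ and $wQ\le L$ imply $wy\le6L/(6+L)$. Hence

$$
2(J-2j)\,y^2\le\frac12\left(\frac{6L}{6+L}\right)^{3/2}\sqrt{\frac yu}.\tag{19}
$$

*The distance from the critical point.* It remains to show that $u_*$ cannot be too small if $N$ e-folds of slow roll are still to come. Let $\tau=t_*-t$ and $E=e^{2L(t_*-t_c)}$.

Equation (17) gives $Q\geq Q_*e^{-L\tau}$ and $\rho^2\le\rho_*^2e^{L\tau}$. Since $j\geq j_*$ on the interval, it also gives $B\geq B_*e^{-L\tau}$. From Eqs. (11) and (12),

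$$
N\le\int_{t_c}^{t_*}\frac{\rho^2\,dt}{4aB}\le\frac{B_*}{x^2}\,\frac{E-1}{2L}.
$$

Weakening the bound on $Q$ to $Q\ge Q_*e^{-2L\tau}$, one also finds

$$
u_*=\int_{t_c}^{t_*}Q\,dt\geq Q_*\frac{E-1}{2LE}.
$$

Thus $Q_*/u_*\le2L+2L/(E-1)\le2L+B_*/(Nx^2)$. Dividing by $B_*\geq1$,

$$
\frac{y_*}{u_*}\le2L+\frac1{Nx^2}.\tag{20}
$$

Combining Eqs. (18)–(20), I obtain

$$
\boxed{\,1-n_s\le2.35\,Lx^2+\frac x2\left(\frac{6L}{6+L}\right)^{3/2}\sqrt{\frac1N+2Lx^2}\,,}\tag{21}
$$

for every $\lambda$ and every perturbative $g$.

The right-hand side increases with $x$ and $L$. I take $N\geq40$, which is conservative for strings formed at the end of inflation. The right-hand side is then below $0.018$ at each of the points

$$
(L,x)=(2,\ 0.046),\qquad(6,\ 0.0229),\qquad(1900,\ 1.85\times10^{-3}).
$$

Consequently,

$$
G\mu>9\times10^{-7}\quad(L=2),\qquad G\mu>4.5\times10^{-7}\quad(L=6),\tag{22}
$$

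and the limit (9) can be met only if $L>1900$.

#### Kähler Potentials in the Literature

Let $X=|S|^2$. I now check Eq. (17) for the models of Refs. [4, 6].

*Minimal and non-renormalisable.* Here $k=X+bX^2$ and $Z_\pm=1+c_\pm X$, with $0\le b\le2$ and $0\le c_\pm\le1$. These ranges include the cases plotted in Ref. [4]. With $\sigma_\pm=c_\pm X/(1+c_\pm X)$,

$$
\Gamma=1+\frac{4bX}{1+4bX},\qquad Q=1+X+2bX^2-\sum_\pm\sigma_\pm,\qquad\dot Q=X+4bX^2-\sum_\pm\sigma_\pm(1-\sigma_\pm).
$$

Since $Q\geq(1+X^2)/(1+X)+2bX^2$, one has $Q>0$ and $-\tfrac12\le\dot Q\le2Q$. Hence $L=\max(2,\,1+X_*+2bX_*^2)$ is admissible. One may take $L=6$ for $|S_*|\le M_{\rm Pl}$, and $L<1900$ up to $|S_*|=4.5M_{\rm Pl}$.

*Shift symmetric.* Here $k=(S+\bar S)^2/2$ and $Z_\pm=1$, so $\Gamma=1$. Along the imaginary axis $Q=1$, and $L=2$ is admissible at any field value. Along the real axis $Q=1+2X$, and $L=6$ is admissible for $|S_*|\le M_{\rm Pl}$.

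*Superconformal* [6]. Here

$$
K=-3\ln\left[1-\tfrac13\left(|S|^2+|\Phi_+|^2+|\Phi_-|^2\right)-\tfrac\chi6\left(S^2+\bar S^2\right)\right].
$$

Take $\chi\le-1$, $S$ real, and $\zeta=-(1+\chi)/3$. Then

$$
z\propto\frac X{1+\zeta X},\qquad\rho^2=\frac{2X\,[1+\zeta(1+3\zeta)X]}{(1+\zeta X)^2}.
$$

It follows that $Q=(1+\zeta X)^{-1}$, $\dot Q=-Q(1-Q)$ and $0<\Gamma<2$. Hence $L=2$ is admissible for all such $\chi$ and all field values. For $\zeta>0$, $\rho$ tends to a constant at large $X$, so the potential (5) becomes linear in $\varphi$ and has no plateau.

In conclusion, the sub-Planckian models of Ref. [4] have $G\mu>4.5\times10^{-7}$, and the single-field superconformal models with $\chi\le-1$ have $G\mu>9\times10^{-7}$. Both values exceed Eq. (9), and also the Abelian-Higgs limit. No choice of $g$ and $\lambda$ avoids this.

#### A Kähler Potential with Light Strings

The equality case of Eq. (15) is the hyperbolic plane, familiar from $\alpha$-attractors and their hybrid versions [17]. Take

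$$
K=-2\ell^2\ln\left(1-\frac{|S|^2}{2\ell^2}\right)+|\Phi_+|^2+|\Phi_-|^2.\tag{23}
$$

Then $|S|=\sqrt2\,\ell\tanh(\varphi/2\ell)$ and $\rho=\ell\sinh(\varphi/\ell)$. Define ${\cal A}=\int_0^\varphi\rho\,d\varphi$. One finds

$$
\rho^2=2{\cal A}+{\cal A}^2/\ell^2,\qquad\Gamma=1+{\cal A}/\ell^2,\qquad Q=1+{\cal A}.
$$

For heavy waterfall fields, Eq. (11) reads $d{\cal A}/dN=2a$. When the critical point lies close to the origin, ${\cal A}_*=2aN$, and

$$
x^2=\frac1{N(1+\beta N/2)},\qquad1-n_s=\frac{1+\beta N}{N(1+\beta N/2)}.\tag{24}
$$

These satisfy $\delta^2=x^4+2\beta x^2$, so the bound (15) is attained. For $\beta N\gg1$ and $\ell\ll1$,

$$
n_s\simeq1-\frac2N,\qquad G\mu\simeq1.76\times10^{-4}\,\frac{\ell}{gN},\qquad z_*\simeq\frac{2\lambda^2\ell^2}{g^2\xi}=\frac{\lambda^2N^2G\mu}{3\pi^2A_s}.\tag{25}
$$

For example, $g=0.7$, $\lambda=0.5$, $\ell=2\times10^{-3}M_{\rm Pl}$ and $N=53$ give $G\mu\simeq10^{-8}$ and $n_s\simeq0.962$. Here $z_*\simeq10^2$, so the approximations are consistent.

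The strings are stable and satisfy Eq. (9), with neither small couplings nor a curvaton. The spectral index agrees with Planck, although it lies about $3.5\sigma$ below the combination of Ref. [16].

### 4.2 Gravitational Wave Background

If string loops decay mainly into gravitational waves, pulsar timing requires $G\mu\lesssim1.4\times10^{-10}$ [18]. This limit depends on the loop distribution, and I have not used it above. If it applies, Eqs. (15) and (21) require, respectively,

$$
\ell<9\times10^{-5}\,g\,M_{\rm Pl},\qquad L>1.5\times10^8.\tag{26}
$$

The model (23) can reach this range. With $\lambda=1$, $\ell=2.9\times10^{-5}g\,M_{\rm Pl}$ and $N=51$, Eq. (25) gives $G\mu\simeq10^{-10}$ and $z_*\simeq4$, for which $j\simeq0.01$. The masses in the true vacuum are then comparable to $\ell$, about an order of magnitude below the strong-coupling scale $4\pi\ell$. This example is therefore close to the limit of validity of the effective theory.

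The tension cannot be lowered indefinitely in this model. The condition $z_*>1$ implies $G\mu\gtrsim2\times10^{-11}/\lambda^2$.

## 5 Conclusions

Once the anomaly in the gauge coupling is included, the logarithmic potential of D-term inflation depends on the holomorphic mass $\lambda S$ alone. Away from the critical point, the Kähler potential acts only through the inflaton metric. The tension is then fixed by the spectral index and the total curvature, Eq. (14), and obeys the sharp bound (15). For arbitrary $\lambda$ it obeys Eq. (21), whose constants I do not claim to be optimal.

These results replace the case-by-case D-term constraints of Ref. [4] and close the window left there. They also show what is needed for light strings when the waterfall fields are heavy: negative curvature at a scale well below the Planck mass. The model (23) shows that this is enough.

The bounds assume constant $f$ and $\xi$, perturbations generated by the inflaton, and stable strings formed at the end of inflation. They do not apply to curvaton models, to semilocal strings [19], or to strings diluted by a long waterfall. F-term inflation, where the Kähler potential enters at tree level, requires a separate analysis.
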